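\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{enumerate}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ep}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Growth-fragmentation beyond the spectral gap]{Relaxation of the growth-fragmentation equation\\ with exponential growth: beyond the spectral gap}
\author{Claude}
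\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the large time behavior of the growth-fragmentation equation with exponential individual growth, for every self-similar kernel and a general confining fragmentation rate, bounded or not.
This includes asymmetric mitosis, for which there is no spectral gap in weighted $L^1$ spaces.
Up to an exponentially small error, the solutions expand over the roots of an explicit equation which does not involve the fragmentation rate.
We deduce a universal asymptotic profile and the exact order of convergence in every Sobolev class.
For division in the proportions $\nu$ and $1-\nu$, the relaxation exponent is given by the irrationality exponent of $\log\nu/\log(1-\nu)$.
The same arithmetic gives the order of the spectral gap for growth laws which are close to exponential.
The key argument is a coupling of two lineages which use the same sequence of division ratios.
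\end{abstract}

\maketitle

\section*{Introduction}

This paper is about the speed at which the solutions of the {\it growth-fragmentation equation}
\begin{equation}\label{eq:GF}
\partial_tf(t,x)+\partial_x\bigl(\tau(x)f(t,x)\bigr)+B(x)f(t,x)=\int_0^1B\Bigl(\frac xz\Bigr)f\Bigl(t,\frac xz\Bigr)\frac{\wp(\dd z)}{z}
\end{equation}
forget their initial shape.
Here $f(t,x)$ is the density of particles of size $x>0$.
They grow at speed $\tau$ and split at rate $B$, and the kernel $\wp$ gives the relative sizes of the fragments.
For cells the reference law is {\it exponential growth}, $\tau(x)=x$.
The same law appears when the pure fragmentation equation is written in self-similar variables~\cite{EMR}.
The standard kernels are the uniform one, equal mitosis $\wp=2\delta_{1/2}$, and asymmetric mitosis $\wp=\delta_\nu+\delta_{1-\nu}$.

\medskip

One expects $\e^{-\lambda t}f(t,\cdot)$ to approach a multiple of a stable distribution $G$, where $\lambda$ is the Malthus parameter~\cite{DHT,MMP}.
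The search for a rate on the half-line began with~\cite{PR}.
Bernard and Gabriel~\cite{BG17} proved that, for bounded $B$ and sublinear $\tau$, convergence is not uniform in the $L^1$ space weighted by the dual eigenfunction.
They asked which stronger control on the data gives a rate.
It is now known in great generality that additional moments give a spectral gap.
This was obtained by functional inequalities~\cite{CCM}, semigroup methods~\cite{MS,BG20}, renewal theory~\cite{BW} and theorems of Harris type~\cite{BCGM,CGY,VW}.

These spectral gap theorems all rely on a smoothing mechanism.
Either the kernel is regular enough, or $\tau(zx)\neq z\tau(x)$, so that random division times produce random sizes (see~\cite[Assumption~3]{VW}).
Both mechanisms fail for exponential growth with a singular kernel, and much less is known in that case.
For equal mitosis the solutions become periodic~\cite{GN,BDG,GM}.
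For non-lattice kernels and power law rates, convergence without a rate goes back to~\cite{BD,Be}.
To our knowledge no rate is known even for $\wp=\delta_{1/3}+\delta_{2/3}$.

\medskip

We solve the case of exponential growth for all kernels at once.
We show that, modulo an exponentially stable part, Equation~\eqref{eq:GF} reduces to a scalar renewal equation {\it in which $B$ does not appear}.
This gives an eigenfunction expansion and matching upper and lower bounds on the rate.
For atomic kernels, no number of moments gives a uniform rate.
Regularity of the data is needed, and the rate is arithmetic.
We then show that the same arithmetic fixes the size of the spectral gap when the growth law is perturbed.

The link between Diophantine approximation and scalar renewal equations is classical.
We refer to~\cite{Ca,Bo} for remainder estimates, to~\cite{LvF,FRV} for the roots of Dirichlet polynomials, and to~\cite{KMT} for residue expansions.
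Our treatment of the scalar equation is in this spirit.
What is new is the reduction of~\eqref{eq:GF} to it for a general rate $B$, and the sharp results for~\eqref{eq:GF} which follow.

\section{Statement of the main results}\label{sec:main}

Until Theorem~\ref{th:gap} we take $\tau(x)=x$.
Then $\lambda=1$ and the dual eigenfunction is $x$.

\medskip
\noindent{\bf Hypotheses on the coefficients}

\begin{itemize}
\item[\bf (H$\wp$)] $\wp$ is a finite positive measure on $(0,1)$ with $\int_0^1z\,\wp(\dd z)=1$. We set $\mu:=\int_0^1z|\log z|\,\wp(\dd z)$.
\item[\bf (H$B$)] $B$ is measurable, nonnegative and locally bounded on $(0,\infty)$, and
\[\limsup_{x\to0}B(x)<\frac1\mu<\liminf_{x\to+\infty}B(x).\]
\end{itemize}
Along a lineage, (H$B$) says that small sizes increase and large sizes decrease on average.
It allows bounded rates as well as all positive powers of $x$.
We call $\wp$ {\it lattice} if it is carried by the integer powers of a single number.

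\medskip
\noindent{\bf Notation}

Let $\xi,\xi_1,\xi_2,\dots$ be independent, with the law of $-\log z$ under $z\,\wp(\dd z)$, and let $S_n=\xi_1+\dots+\xi_n$.
Then $\bE\xi=\mu$ and $\bE\e^{\xi}<\infty$.
With $x=\e^y$ and $b(y)=B(\e^y)$, the function $u_t(y):=\e^{-t}x^2f(t,x)$ solves
\begin{equation}\label{eq:u}
\partial_tu+\partial_yu+bu=\bE\bigl[(bu)(y+\xi)\bigr],\qquad y\in\bR.
\end{equation}
We write $u_t=T_tu_0$.
The norm of $u_t$ in $L^1(\bR)$ is the norm of $\e^{-t}f(t,\cdot)$ in $L^1(x\,\dd x)$, the critical space of~\cite{BG17}.
For $\sigma\geq0$ and $\kappa>0$, let $H^\sigma_\kappa$ be the space of complex functions with finite norm
\[\|u\|_{\sigma,\kappa}:=\|\cosh(\kappa y)\,u\|_{H^\sigma(\bR)}.\]
When $\sigma=0$ we write $L^2_\kappa$ and $\|u\|_\kappa$.
We put $\tilde u(s):=\int\e^{sy}u(y)\,\dd y$, so that $\tilde u_0(s)=\int x^{1+s}f(0,x)\,\dd x$.

The following objects do not depend on $B$:
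\begin{gather*}
m(s):=\bE\e^{-s\xi}=\int_0^1z^{1+s}\wp(\dd z),\qquad \cZ:=\{\zeta:\ \Re\zeta>-1,\ m(\zeta)=1\},\\
\delta(\omega):=\bE(1-\cos\omega\xi),\qquad K(t):=\mu\sum_{n\geq0}\bE\,u_0(S_n-t).
\end{gather*}
The set $\cZ$ contains $0$ and lies in $\{\Re\zeta\leq0\}$.
The function $K$ solves the renewal equation $K(t)=\mu u_0(-t)+\bE K(t-\xi)$.
The letters $c,C$ denote positive constants which may change from line to line, and $\asymp$ means comparability up to such constants.

\medskip
\noindent{\bf The main results}

\begin{theorem}\label{th:expansion}
Assume {\bf(H$\wp$-H$B$)} and let $\kappa>0$.
There exist $\beta,\gamma>0$ and functions $U_\zeta\in L^2_\beta$, indexed by $\cZ_\gamma:=\{\zeta\in\cZ:\Re\zeta>-2\gamma\}$, such that $T_tU_\zeta=\e^{\zeta t}U_\zeta$, the function $U:=U_0$ is a probability density, and the following holds for all $u_0\in L^2_\kappa$ and $t\geq0$.
\begin{enumerate}[(i)]
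\item {\rm(Expansion)}
\[\Bigl\|u_t-\sum_{\zeta\in\cZ_\gamma}\tilde u_0(\zeta)\,\e^{\zeta t}\,U_\zeta\Bigr\|_\beta\leq C\e^{-\gamma t}\|u_0\|_\kappa.\]
\item {\rm(Universal profile)} $\ \|u_t-U\,K(t-\cdot)\|_\beta\leq C(1+t)^{-1/2}\|u_0\|_\kappa$.
\item {\rm(Exact equivalent)} Set $Pu_0:=\tilde u_0(0)\,U$ and
\[\ell(t)^2:=\sum_{\zeta\in\cZ_\gamma\setminus\{0\}}|\tilde u_0(\zeta)|^2\,\e^{2t\Re\zeta}.\]
Then $\|u_t-Pu_0\|_\beta\leq C(\ell(t)+\e^{-\gamma t}\|u_0\|_\kappa)$.
If $\wp$ is not lattice and $\ell(t)$ does not decay exponentially, then
\[\|u_t-Pu_0\|_{L^2}\sim\|U\|_{L^2}\,\ell(t)\qquad\text{when}\ t\to+\infty.\]
\end{enumerate}
\end{theorem}

In the original variables, (ii) reads
\[f(t,x)\approx\e^t\,G(x)\,K(t-\log x),\qquad G(x)=x^{-2}U(\log x).\]
The fragmentation rate shapes the envelope $G$, but has no effect on the modulation $K$.
For the uniform kernel $\cZ=\{0\}$, and (i) is exponential convergence.
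For equal mitosis $\cZ=\frac{2\pi i}{\log2}\bZ$, and we recover the oscillating limit of~\cite{BDG}.
In general the roots may approach the imaginary axis at high frequency, and this decides the rate.
Define
\[D_\sigma(t):=\|T_t-P\|_{\mathcal L(H^\sigma_\kappa,L^1)},\qquad r_\sigma(t):=\sup_{\zeta\in\cZ\setminus\{0\}}|\zeta|^{-\sigma}\e^{t\Re\zeta},\]
with $\sup\emptyset=0$.

\begin{theorem}\label{th:rate}
Under {\bf(H$\wp$-H$B$)}, for every $\sigma\geq0$ and all $t\geq0$,
\[c\,r_\sigma(t)-C\e^{-\gamma t}\leq D_\sigma(t)\leq C\bigl(r_\sigma(t)+\e^{-\gamma t}\bigr).\]
\end{theorem}

\begin{corollary}\label{co:criteria}
Let $\sigma,p>0$.
\begin{enumerate}[(a)]
\item $D_\sigma(t)\to0$ if and only if $\wp$ is not lattice.
\item If $\liminf_{\omega\to\infty}\delta(\omega)>0$, then $D_0$ and $D_\sigma$ decay exponentially. Otherwise $D_0$ does not tend to zero and $D_\sigma$ does not decay exponentially.
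\item $D_\sigma(t)=O(t^{-\sigma/p})$ if and only if $\liminf_{\omega\to\infty}\omega^p\delta(\omega)>0$.
\end{enumerate}
\end{corollary}

The lower bounds are obtained with data supported in a fixed compact set.
So in the second case of (b), no locally bounded weight can restore uniform convergence.

\medskip
\noindent{\bf Finitely many division ratios}

Suppose that $\wp$ has finite support, so that $\xi$ takes $J$ values $a_1,\dots,a_J$.
Write $\|\cdot\|_\bT$ for the distance to the nearest integer, and
\[\Delta(q):=\sum_{j<J}\|q\,a_j/a_J\|_\bT^2,\qquad q\in\bZ.\]
For asymmetric mitosis $\Delta(q)=\|q\alpha\|_\bT^2$ with $\alpha:=\log\nu/\log(1-\nu)$.
The {\it irrationality exponent} $\mathfrak m\in[2,\infty]$ of an irrational $\alpha$ is the infimum of the $p$ such that $\inf_{q\geq1} q^{p-1}\|q\alpha\|_\bT>0$.
The number $\alpha$ is {\it badly approximable} if $p=2$ has this property.

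\begin{corollary}\label{co:arith}
Let $\sigma>0$. If $\wp$ has $J$ atoms, then $D_\sigma(t)\geq c\,t^{-\sigma(J-1)/2}$ for large $t$.
If $\wp=\delta_\nu+\delta_{1-\nu}$ and $\alpha$ is irrational, then
\[\sup\bigl\{p\geq0:\ D_\sigma(t)=O(t^{-p})\bigr\}=\frac{\sigma}{2(\mathfrak m-1)},\]
and $D_\sigma(t)\asymp t^{-\sigma/2}$ for large $t$ if and only if $\alpha$ is badly approximable.
\end{corollary}

The exponent is thus $\sigma/2$ for almost every $\nu$, and it is $0$ when $\alpha$ is a Liouville number.
It is positive for every rational $\nu\neq1/2$.
Indeed $\alpha$ is then irrational, and $\mathfrak m<\infty$ by the theory of linear forms in logarithms~\cite[Theorem~3.1]{Baker}.

\medskip
\noindent{\bf Nearly exponential growth}

Let $h:\bR\to\bR$ be bounded, continuous and strictly monotone.
For small $\ep>0$ consider~\eqref{eq:GF} with
\[\tau_\ep(x)=\frac{x}{1+\ep h(\log x)},\qquad B_\ep(x)=\frac{B(x)}{1+\ep h(\log x)}.\]
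The probability of dividing per unit of added size is unchanged, but smoothing is restored.
Let $v_t^{y_0}$ be the measure $x f(t,x)\,\dd x$, written in the variable $y$, for the solution with $v_0^{y_0}=\delta_{y_0}$.
We define the {\it spectral gap} $\mathfrak g(\ep)$ as the supremum of the $k>0$ such that
\begin{equation}\label{eq:defgap}
\bigl\|\e^{-\lambda t}v_t^{y_0}-\phi(y_0)U^\ep\bigr\|_{TV}\leq C_{\ep,k}\,\e^{\kappa|y_0|}\e^{-kt},\qquad t\geq0,\ y_0\in\bR,
\end{equation}
for some $\lambda\in\bR$, some positive function $\phi$ and some nonzero finite measure $U^\ep$.

\begin{theorem}\label{th:gap}
Assume {\bf(H$\wp$-H$B$)} and that $\wp$ has finite support. For all small $\ep>0$,
\[\mathfrak g(\ep)\asymp\min_{q\geq1}\bigl(\Delta(q)+\ep^2q^2\bigr).\]
\end{theorem}

The gap is therefore of order $\ep^2$ for equal mitosis and for every lattice kernel with finite support.
For asymmetric mitosis it is of order $\ep$ exactly when $\alpha$ is badly approximable, and it is $\ep^{1+o(1)}$ for almost every $\nu$.
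Thus a typical asymmetry shortens the relaxation time from $\ep^{-2}$ to about $\ep^{-1}$.
The damping of the oscillations of equal mitosis by random growth rates, a related effect, is computed in~\cite{HJ}.

\medskip
\noindent{\bf Structure of the paper}

Section~\ref{sec:roots} locates the roots.
Section~\ref{sec:coupling} contains the coupling and the reduction to the renewal equation.
Theorems~\ref{th:expansion} and~\ref{th:rate} and their corollaries are proved in Section~\ref{sec:proofs}, and Theorem~\ref{th:gap} in Section~\ref{sec:gap}.
In Section~\ref{sec:complementary} we extend the results to other division rules, such as the adder.

\section{The characteristic roots}\label{sec:roots}

The first lemma will also be applied to return times, so we state it for a general positive random variable $\xi$.
The objects $\mu$, $m$, $\delta$ are defined as above, and $\cZ$ is the set of roots of $m=1$ in $\{\Re s>-a\}$.

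\begin{lemma}\label{lm:roots}
Suppose that $\bE\e^{a\xi}\leq M$ and $\mu\geq1/M$.
There exist $\eta,c,C>0$, depending only on $a$ and $M$, with the following properties.
\begin{enumerate}[(i)]
\item The roots with $\Re\zeta\geq-\eta$ have imaginary parts at mutual distance at least $c$. They satisfy
\[|m'(\zeta)|\geq\mu/2,\qquad|m'(\zeta)+\mu|\leq C|\Re\zeta|^{1/2},\qquad\delta(\Im\zeta)\leq C|\Re\zeta|.\]
\item If $|\Re s|\leq\eta$, then $|1-m(s)|\geq c\min(1,\dist(s,\cZ))$.
\item If $\delta(\omega)\leq c$, there is a root $\zeta$ with $|\zeta-i\omega|\leq C\delta(\omega)^{1/2}$ and $|\Re\zeta|\leq C\delta(\omega)$.
\end{enumerate}
\end{lemma}

\begin{proof}
On the strip $|\Re s|\leq a/4$ the function $d(s):=(\bE|1-\e^{-s\xi}|^2)^{1/2}$ is Lipschitz, and
\[d(s)^2=2\Re(1-m(s))+m(2\Re s)-1.\]
Thus $d(i\omega)^2=2\delta(\omega)$, and $d(\zeta)^2\asymp|\Re\zeta|$ at a root.
By the Cauchy-Schwarz inequality,
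\[|m'(s)+\mu|=|\bE\,\xi(1-\e^{-s\xi})|\leq Cd(s).\]
Also $m''$ is bounded for $\Re s\geq-a/2$.
Hence there are $r_0,\eta_0>0$ such that, whenever $|1-m(s_0)|+|\Re s_0|\leq\eta_0$, we have $|m'+\mu|\leq\mu/2$ on the closed disc of center $s_0$ and radius $r_0$.
After decreasing $\eta_0$, the map $s\mapsto s+(m(s)-1)/\mu$ is a $\frac12$-contraction of this disc into itself.
So the disc contains exactly one root $\zeta$, and $|\zeta-s_0|\leq2|1-m(s_0)|/\mu$.

With $\eta=\min(\eta_0,r_0)/2$ this gives (ii) and the separation in (i).
The estimates in (i) follow from those on $d$, since $d(i\Im\zeta)\leq d(\zeta)+C|\Re\zeta|$.
For (iii), take $s_0=i\omega$ and use $|1-m(i\omega)|\leq d(i\omega)$.
The root obtained satisfies $d(\zeta)\leq d(i\omega)+C|\zeta-i\omega|\leq C\delta(\omega)^{1/2}$.
\end{proof}

We also need the classical Plancherel-P\'olya inequality and its dual form.

\begin{lemma}\label{lm:PP}
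Let $a>0$ and $\sigma\geq0$. For $u\in H^\sigma_a$,
\begin{equation}\label{eq:PP}
\sum_{j\in\bZ}(1+|j|)^{2\sigma}\sup\bigl\{|\tilde u(s)|^2:\ |\Re s|\leq\tfrac a2,\ |\Im s-j|\leq1\bigr\}\leq C\|u\|_{\sigma,a}^2.
\end{equation}
If the points $s_j$ satisfy $|\Re s_j|\leq a/2$ and have imaginary parts at mutual distance at least $c$, then
\begin{equation}\label{eq:Bessel}
\int_\bR\e^{-2a|y|}\Bigl|\sum_j\alpha_j\e^{s_jy}\Bigr|^2\dd y\leq C\sum_j|\alpha_j|^2.
\end{equation}
\end{lemma}

\begin{proof}
Bound $|\tilde u(s)|^2$ by its mean on the disc of center $s$ and radius $a/2$.
Then use Plancherel's theorem on each line $\Re s=r$ with $|r|\leq a$, noting that multiplication by $\e^{ry}/\cosh(ay)$ is bounded on $H^\sigma$ uniformly in $r$.
This gives~\eqref{eq:PP}.
Inequality~\eqref{eq:Bessel} is dual to the case $\sigma=0$.
\end{proof}

\section{Reduction to a renewal equation}\label{sec:coupling}

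Upper bounds only become stronger when $\kappa$ decreases, and lower bounds will be tested on compactly supported data.
We may therefore assume that $\kappa$ is small.

\subsection{The lineage}
Equation~\eqref{eq:u} gives the law of a process $Y$ which moves up at unit speed and jumps down by $\xi$ at rate $b(Y)$.
Let $X_0=y_0$, let $X_n$ be the position after the $n$-th jump, and let $W_n$ be the position just before the next one.
Then
\[\bP(W_n>w\mid X_n)=\exp\Bigl(-\int_{X_n}^wb\Bigr)\quad(w\geq X_n),\qquad X_{n+1}=W_n-\xi_{n+1}.\]
After $n$ jumps the position at time $t$ is $y_0+t-S_n$. Hence
\begin{equation}\label{eq:path}
T_t\delta_{y_0}=\sum_{n\geq0}\bE\Bigl[\one_{[X_n,W_n)}(y_0+t-S_n)\,\delta_{y_0+t-S_n}\Bigr].
\end{equation}
This is the Dyson-Phillips series.
There is no explosion, because $b$ is bounded on $(-\infty,y_0+t]$; see~\cite[Theorem~1]{VW} for uniqueness.
The right hand side of~\eqref{eq:path} vanishes for $t<0$, and we set $T_t=0$ there.

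\begin{lemma}\label{lm:drift}
\begin{enumerate}[(a)]
\item For every small $\kappa>0$, the function $V(y)=\cosh\kappa y$ satisfies $\bE[V(X_{n+1})\mid X_n]\leq\theta V(X_n)+C_0$ with $\theta<1$.
\item For every $R>0$, the laws of $W_n$ given $X_n=y$, for $|y|\leq R$, dominate a common positive measure of mass $p_R>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $R_0$ and $0<b_-<1/\mu<b_+$ such that $b\geq b_+$ on $[R_0,\infty)$ and $b\leq b_-$ on $(-\infty,-R_0]$.
Comparison with exponential laws gives, given $X_n=y$,
\[\bE\e^{\kappa X_{n+1}}\leq\frac{b_+m(\kappa)}{b_+-\kappa}\,\e^{\kappa\max(y,R_0)},\qquad
\bE\e^{-\kappa X_{n+1}}\leq\frac{b_-m(-\kappa)}{b_-+\kappa}\,\e^{-\kappa y}+C.\]
Both fractions equal $1$ at $\kappa=0$.
Their derivatives there are $1/b_+-\mu$ and $\mu-1/b_-$, which are negative.
This proves (a).
For (b), take $p_R=\exp(-\int_{-R}^Rb)$ times the law of $W_n$ given $X_n=R$.
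\end{proof}

Since $V(X_{n+1})\geq\e^{-\kappa\xi_{n+1}}V(W_n)$, part (a) implies
\begin{equation}\label{eq:moments}
\sup_n\bE\bigl[\e^{\kappa|X_n|}+\e^{\kappa|W_n|}\bigr]\leq C\e^{\kappa|y_0|}.
\end{equation}

\subsection{The coupling}
Two lineages observed at the same time may never have the same size.
We compare them instead {\it at the same generation}, and we give them the same jumps.
Let $(X_n,W_n)$ start from $y_0$ and $(X'_n,W'_n)$ start from $0$.
At each step, draw $(W_n,W'_n)$ from a maximal coupling, then subtract the same $\xi_{n+1}$ from both.
Let $N$ be the first $n$ such that $W_n=W'_n$.
The two chains agree from then on.
Put $M_n:=\max(|X_n|,|W_n|,|X'_n|,|W'_n|)$.

\begin{lemma}\label{lm:coupling}
There exist $\beta\in(0,\kappa/12]$ and $\vartheta<1$ such that
\[\bE\bigl[\one_{n\leq N}\,\e^{4\beta(M_n+S_n)}\bigr]\leq C\e^{\kappa|y_0|}\vartheta^n.\]
\end{lemma}

\begin{proof}
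We first use the argument of~\cite{HM}.
Let $V_n=V(X_n)+V(X'_n)$.
Choose $V_*$ such that $\theta v+2C_0\leq\frac{1+\theta}2v$ for $v\geq V_*$, and $R$ such that $\{V<V_*\}\subset[-R,R]$.
Let $c_0=p_R/(4C_0)$.
On $\{N\geq n\}$, the conditional expectation of $(1+c_0V_{n+1})\one_{N>n}$ given the past is at most
\[1+c_0\tfrac{1+\theta}2V_n\quad\text{if }V_n\geq V_*,\qquad 1-\tfrac12p_R+c_0\theta V_n\quad\text{if }V_n<V_*.\]
Both are at most $\theta_1(1+c_0V_n)$ for some $\theta_1<1$.
Hence $\bP(N\geq n)\leq C\e^{\kappa|y_0|}\theta_1^n$.
By H\"older's inequality with three equal exponents and~\eqref{eq:moments}, the expectation in the lemma is at most $C\e^{\kappa|y_0|}(\theta_1m(-12\beta))^{n/3}$.
It remains to take $\beta$ small.
\end{proof}

The first consequence is that changing the initial size only shifts the time.

\begin{proposition}\label{prop:shift}
For $u_0\in L^2_\kappa$ and $t\geq0$,
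\[\Bigl\|u_t-\int_\bR T_{t+y_0}\delta_0\;u_0(y_0)\,\dd y_0\Bigr\|_\beta\leq C\e^{-\beta t}\|u_0\|_\kappa.\]
\end{proposition}

\begin{proof}
Let $j_n=\one_{[X_n,W_n)}-\one_{[X'_n,W'_n)}$ and $w_n=y_0+t-S_n$.
By~\eqref{eq:path}, for any test function $\psi$,
\[\langle T_t\delta_{y_0}-T_{t+y_0}\delta_0,\psi\rangle=\sum_n\bE\bigl[j_n(w_n)\psi(w_n)\bigr].\]
If $j_n(w_n)\neq0$, then $n\leq N$ and $|w_n|\leq M_n$, so that $t\leq M_n+S_n+|y_0|$.
Lemma~\ref{lm:coupling} then gives
\[\bE\bigl[j_n(w_n)^2\e^{2\beta|w_n|}\bigr]\leq C\e^{-2\beta t}\e^{2\kappa|y_0|}\vartheta^n.\]
The law of $S_n$ does not depend on $y_0$, so
\[\int\bE\bigl[|\psi(w_n)|^2\e^{-2\beta|w_n|}\bigr]\dd y_0=\|\e^{-\beta|y|}\psi\|_{L^2}^2.\]
We apply the Cauchy-Schwarz inequality to the expectation and then to the integral against $u_0$, and we sum over $n$.
The result follows by duality.
\end{proof}

The second consequence is that the solution issued from $\delta_0$ satisfies the renewal equation {\it in time}, with an exponentially localized source
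\[\Gamma_t:=T_t\delta_0-\bE\,T_{t-\xi}\delta_0.\]

\begin{proposition}\label{prop:Gamma}
There are random functions $g_n$, defined jointly with $(S_n)$, such that each $g_n$ is an indicator of an interval or a difference of two such indicators, and
\[\Gamma_t=\sum_{n\geq0}\bE\bigl[g_n(t-S_n)\,\delta_{t-S_n}\bigr],\qquad\bE|g_n(y)|\leq C\vartheta^n\e^{-4\beta|y|}.\]
\end{proposition}

\begin{proof}
Start $(X_n,W_n)$ from $X_0=0$.
Given $(W_0,\xi_1)$, couple its continuation as above with a chain $(X'_n,W'_n)_{n\geq1}$ started from $X'_1=0$, both using $\xi_2,\xi_3,\dots$.
The second chain, together with its jumps, is independent of $\xi_1$.
So~\eqref{eq:path} gives
\[\bE\,T_{t-\xi}\delta_0=\sum_{n\geq1}\bE\bigl[\one_{[X'_n,W'_n)}(t-S_n)\,\delta_{t-S_n}\bigr].\]
Take $g_0=\one_{[0,W_0)}$, and $g_n=\one_{[X_n,W_n)}-\one_{[X'_n,W'_n)}$ for $n\geq1$.
The bound follows from Lemma~\ref{lm:coupling}, applied conditionally with $y_0=X_1$, and from~\eqref{eq:moments}.
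\end{proof}

By the Cauchy-Schwarz inequality in the expectation and then in $n$, any random functions $F_n$ satisfy
\begin{equation}\label{eq:key}
\Bigl\|\sum_n\bE[g_nF_n]\Bigr\|_\beta^2\leq C\sum_n\vartheta^{n/2}\int_\bR\e^{-2\beta|y|}\,\bE|F_n(y)|^2\,\dd y.
\end{equation}
Let $\mathcal R=\sum_n\bP(S_n\in\cdot)$ be the renewal measure.
Iterating the definition of $\Gamma$ gives $T_t\delta_0=\int\Gamma_{t-s}\,\mathcal R(\dd s)$. Therefore
\[\int T_{t+y_0}\delta_0\;u_0(y_0)\,\dd y_0=\frac1\mu\int_\bR\Gamma_{t-s}\,K(s)\,\dd s.\]
The measure $\mathcal R$ gives bounded mass to unit intervals, so $\|K\|_{L^2(t,t+1)}\leq C\|u_0\|_\kappa$ for all $t$.
Together with~\eqref{eq:key}, applied to absolute values, this justifies the use of Fubini's theorem.
Propositions~\ref{prop:shift} and~\ref{prop:Gamma} now give the reduction
\begin{equation}\label{eq:reduction}
u_t(y)=\frac1\mu\sum_{n\geq0}\bE\bigl[g_n(y)\,K(t-y-S_n)\bigr]+O\bigl(\e^{-\beta t}\|u_0\|_\kappa\bigr)\quad\text{in}\ L^2_\beta.
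\end{equation}

\section{Expansion and rates of convergence}\label{sec:proofs}

With $\eta$ and the separation constant $c$ of Lemma~\ref{lm:roots}, we fix $\gamma>0$ so small that
\[5\gamma<\eta,\qquad2\gamma<c,\qquad8\gamma\leq\beta,\qquad m(-8\gamma)^2\max(\vartheta,m(\kappa))<1.\]

\subsection{The scalar equation}

Set $c_\zeta:=-\mu\,\tilde u_0(\zeta)/m'(\zeta)$ for $\zeta\in\cZ_\gamma$.
By Lemmas~\ref{lm:roots} and~\ref{lm:PP}, we have $|c_\zeta|\leq2|\tilde u_0(\zeta)|$ and $\sum|\tilde u_0(\zeta)|^2\leq C\|u_0\|_\kappa^2$.
So the series $K^\sharp(t):=\sum_{\zeta\in\cZ_\gamma}c_\zeta\e^{\zeta t}$ converges in $L^2_{loc}$.

\begin{proposition}\label{prop:K}
The function $K^\flat:=K-K^\sharp$ satisfies, for all $t\in\bR$,
\[\|K^\flat\|_{L^2(t,t+1)}\leq C\bigl(\e^{-\gamma t}+\e^{-4\gamma t}\bigr)\|u_0\|_\kappa.\]
\end{proposition}

\begin{proof}
On $\Re s=\gamma$ the bilateral Laplace transform of $K$ converges absolutely and equals $\mu\tilde u_0(s)/(1-m(s))$.
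Thus for $\psi\in C_c^\infty(0,1)$,
\[\int K(t+r)\psi(r)\,\dd r=\frac1{2\pi i}\int_{\Re s=\gamma}\frac{\mu\,\tilde u_0(s)\tilde\psi(s)}{1-m(s)}\,\e^{st}\,\dd s.\]
From the strip $-4\gamma<\Re s<\gamma$, remove the discs of radius $\gamma$ centered at the roots with $\Re\zeta\leq-2\gamma$.
The discs which meet the strip are disjoint.
Let $\mathcal C$ be the boundary of the remaining domain, without the line $\Re s=\gamma$.
It lies in $-4\gamma\leq\Re s\leq-\gamma$, it has bounded length per unit of height, and its distance to $\cZ$ is at least $\gamma$.
By Lemma~\ref{lm:roots}(ii), $|1-m|$ is bounded below on $\mathcal C$.
The same holds on the horizontal segments which stay at distance $c/2$ from the roots with $\Re\zeta\geq-\eta$.

Since $\tilde\psi$ decreases rapidly, we may move the integral to $\mathcal C$.
The residues add up to $\int K^\sharp(t+r)\psi(r)\,\dd r$.
By the Cauchy-Schwarz inequality and~\eqref{eq:PP}, the integral on $\mathcal C$ is at most $C(\e^{-\gamma t}+\e^{-4\gamma t})\|u_0\|_\kappa\|\psi\|_{L^2}$.
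\end{proof}

\subsection{The eigenfunctions}

For $|\Re s|\leq4\gamma$, Proposition~\ref{prop:Gamma} shows that $\hat\Gamma(s):=\int_0^\infty\e^{-st}\Gamma_t\,\dd t$ converges in total variation.
It has the density
\[\hat\Gamma(s)(y)=\e^{-sy}\sum_n\bE\bigl[g_n(y)\e^{-sS_n}\bigr].\]
By the Cauchy-Schwarz inequality this is at most $C\e^{-3\beta|y|/2}$ in modulus, even with absolute values inside the expectation.
We define
\[U_\zeta:=-\frac{\hat\Gamma(\zeta)}{m'(\zeta)},\qquad\text{so that}\qquad U(y)=\frac1\mu\sum_n\bE g_n(y).\]
The last series converges uniformly, and its terms have bounded variation.
So $U$ is continuous almost everywhere, and $|U(y)|\leq C\e^{-4\beta|y|}$.

\begin{lemma}\label{lm:eigen}
For $\zeta,\zeta'\in\cZ_\gamma$ and $t\geq0$ we have
\[\langle T_t\delta_{y_0},\e^{\zeta y}\rangle=\e^{\zeta(y_0+t)},\qquad\langle U_{\zeta'},\e^{\zeta y}\rangle=\one_{\zeta=\zeta'},\qquad T_tU_\zeta=\e^{\zeta t}U_\zeta.\]
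Moreover $U\geq0$.
\end{lemma}

\begin{proof}
The sequence $\e^{-\zeta S_n}$ is a martingale for the filtration generated by the variables $W_0,\xi_1,\dots,\xi_n,W_n$.
The number $n(t)$ of jumps up to time $t$ is a stopping time.
By~\eqref{eq:moments},
\[\bP(n(t)>n)=\bP(W_n+S_n\leq y_0+t)\leq C_{t,y_0}\,m(\kappa)^{n/2}.\]
The choice of $\gamma$ then gives $\sum_n\bE[|\e^{-\zeta S_n}|\one_{n(t)\geq n}]<\infty$.
Optional stopping proves the first identity.

It follows that $\langle\Gamma_t,\e^{\zeta y}\rangle=\bE[\e^{\zeta(t-\xi)}\one_{\xi>t}]$ for $t\geq0$.
Integrating against $\e^{-st}$ we get $\langle\hat\Gamma(s),\e^{\zeta y}\rangle=(1-m(s))/(s-\zeta)$, which gives the second identity.

For $\Re s>0$ we have $\hat\Gamma(s)=(1-m(s))\int_0^\infty\e^{-sr}T_r\delta_0\,\dd r$.
Letting $s\downarrow0$ shows that $U\geq0$.
The same formula yields
\[T_t\hat\Gamma(s)=\e^{st}\hat\Gamma(s)-\e^{st}(1-m(s))\int_0^t\e^{-sr}T_r\delta_0\,\dd r.\]
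This extends analytically to $|\Re s|<4\gamma$, and we take $s=\zeta$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:expansion}}
We treat the three assertions in turn.

\medskip
\noindent{\it Step \#1: The expansion.}
Insert $K=K^\sharp+K^\flat$ in~\eqref{eq:reduction}.
By Proposition~\ref{prop:K},
\begin{equation}\label{eq:flat}
\int\e^{-2\beta|y|}\,\bE|K^\flat(t-y-S_n)|^2\,\dd y\leq C\e^{-2\gamma t}m(-8\gamma)^n\|u_0\|_\kappa^2.
\end{equation}
So by~\eqref{eq:key} the contribution of $K^\flat$ is $O(\e^{-\gamma t}\|u_0\|_\kappa)$ in $L^2_\beta$.
The term $c_\zeta\e^{\zeta t}$ of $K^\sharp$ contributes exactly $\tilde u_0(\zeta)\e^{\zeta t}U_\zeta$.
Inequalities~\eqref{eq:key} and~\eqref{eq:Bessel} give
\[\Bigl\|\sum_\zeta\alpha_\zeta U_\zeta\Bigr\|_\beta^2\leq C\sum_n\vartheta^{n/2}m(-4\gamma)^n\sum_\zeta|\alpha_\zeta|^2\leq C\sum_\zeta|\alpha_\zeta|^2.\]
They also justify the summation term by term.
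This proves (i), with unconditional convergence, and the first claim of (iii).

\medskip
\noindent{\it Step \#2: The profile.}
Up to the error in~\eqref{eq:reduction}, the difference $u_t-UK(t-\cdot)$ equals $\frac1\mu\sum_n\bE[g_nF_n]$ with
\[F_n(y)=K(t-y-S_n)-K(t-y).\]
The part coming from $K^\flat$ is controlled by~\eqref{eq:flat}.
The part coming from $K^\sharp$ is $\sum_\zeta c_\zeta\e^{\zeta t}(\e^{-\zeta S_n}-1)\e^{-\zeta y}$.
Since $m(\zeta)=1$,
\[\bE|\e^{-\zeta S_n}-1|^2=m(2\Re\zeta)^n-1\leq Cn|\Re\zeta|\,m(-4\gamma)^n.\]
Using~\eqref{eq:key} and~\eqref{eq:Bessel} again, we get
\begin{equation}\label{eq:profile}
\|u_t-UK(t-\cdot)\|_\beta^2\leq C\sum_{\zeta\in\cZ_\gamma}|\Re\zeta|\,|\tilde u_0(\zeta)|^2\e^{2t\Re\zeta}+C\e^{-2\gamma t}\|u_0\|_\kappa^2.
\end{equation}
As $|\Re\zeta|\e^{2t\Re\zeta}\leq C/(1+t)$, this proves (ii).

\medskip
\noindent{\it Step \#3: The equivalent.}
Suppose that $\ell$ does not decay exponentially.
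Then there are nonzero roots with $\tilde u_0(\zeta)\neq0$ arbitrarily close to the imaginary axis.
Hence $\e^{-\ep t}=o(\ell(t))$ for every $\ep>0$.
Fix $\ep\in(0,\gamma)$, let $\cZ'$ be the set of nonzero roots with $\Re\zeta>-\ep$, and put $\alpha_\zeta=\tilde u_0(\zeta)\e^{\zeta t}$.
Then $\sum_{\cZ'}|\alpha_\zeta|^2\sim\ell(t)^2$. We claim that
\begin{equation}\label{eq:almost}
\Bigl\|u_t-Pu_0-U\sum_{\zeta\in\cZ'}\alpha_\zeta\e^{-iy\Im\zeta}\Bigr\|_{L^2}\leq\bigl(C\sqrt\ep+o(1)\bigr)\ell(t).
\end{equation}
By~\eqref{eq:profile}, we may replace $u_t$ by $UK(t-\cdot)$ within this error.
The root $0$ gives $Pu_0$.
The function $K^\flat$ and the roots with $\Re\zeta\leq-\ep$ give $O(\e^{-\ep t})$.
On $\cZ'$ we have $c_\zeta=\tilde u_0(\zeta)(1+O(\sqrt\ep))$ by Lemma~\ref{lm:roots}(i).
Finally,
\[\e^{-\zeta y}-\e^{-iy\Im\zeta}=-y\Re\zeta\int_0^1\e^{-(r\Re\zeta+i\Im\zeta)y}\,\dd r.\]
Applying~\eqref{eq:Bessel} for each $r$, this last replacement costs $C\ep\,\ell(t)$.
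The claim is proved.

If $\zeta\neq\zeta'$ are in $\cZ'$, then $|\Im\zeta-\Im\zeta'|\geq c$.
Also $\delta(\Im\zeta-\Im\zeta')\leq C\ep$, because $\sqrt\delta$ is subadditive.
When $\wp$ is not lattice, $\delta$ is continuous and positive away from $0$.
So the frequencies in~\eqref{eq:almost} are at mutual distance at least $\Lambda$, with $\Lambda\to\infty$ when $\ep\to0$.
The inequality of Montgomery and Vaughan~\cite{MV} states that, for any interval $I$,
\[\biggl|\int_I\Bigl|\sum\alpha_\zeta\e^{-iy\Im\zeta}\Bigr|^2\dd y-|I|\sum|\alpha_\zeta|^2\biggr|\leq\frac{2\pi}\Lambda\sum|\alpha_\zeta|^2.\]
We apply it on a partition of $\bR$ into intervals of length $\Lambda^{-1/2}$.
The upper and lower Riemann sums of $U^2$ converge to $\|U\|_{L^2}^2$, since $U$ is continuous almost everywhere and decays exponentially.
Hence the $L^2$ norm of $U\sum\alpha_\zeta\e^{-iy\Im\zeta}$, divided by $(\sum|\alpha_\zeta|^2)^{1/2}$, tends to $\|U\|_{L^2}$ when $\ep\to0$, uniformly in the coefficients.
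Letting $t\to\infty$ and then $\ep\to0$ in~\eqref{eq:almost} proves (iii).\qed

\subsection{Proof of Theorem~\ref{th:rate}}
The roots outside $\cZ_\gamma$ contribute at most $C\e^{-2\gamma t}$ to $r_\sigma(t)$.
By~\eqref{eq:PP} we have $\ell(t)\leq Cr_\sigma(t)\|u_0\|_{\sigma,\kappa}$, and therefore
\begin{equation}\label{eq:upper}
\|u_t-Pu_0\|_\beta\leq C\bigl(r_\sigma(t)+\e^{-\gamma t}\bigr)\|u_0\|_{\sigma,\kappa}.
\end{equation}
Since $L^2_\beta$ embeds in $L^1$, this gives the upper bound.

For the lower bound, fix $\chi\in C_c^\infty(\bR)$ with $\int\chi=1$.
Given $\zeta\in\cZ_\gamma\setminus\{0\}$, take $u_0=\chi\e^{-\zeta y}$.
Then $\tilde u_0(\zeta)=1$ and $\|u_0\|_{\sigma,\kappa}\leq C|\zeta|^\sigma$.
By Lemma~\ref{lm:eigen}, for any $L>0$,
\[\e^{t\Re\zeta}=|\langle u_t-Pu_0,\e^{\zeta y}\rangle|\leq\e^{2\gamma L}\|u_t-Pu_0\|_{L^1}+C\e^{-\beta L/2}\|u_t-Pu_0\|_\beta.\]
We divide by $|\zeta|^\sigma$, use~\eqref{eq:upper} and take the supremum over $\zeta$. This gives
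\[r_\sigma(t)\leq C\e^{2\gamma L}D_\sigma(t)+C\e^{-\beta L/2}r_\sigma(t)+C\e^{-\gamma t}.\]
For $L$ large the middle term is absorbed by the left hand side.\qed

\subsection{Proof of the corollaries}

\begin{proof}[Proof of Corollary~\ref{co:criteria}]
By Theorem~\ref{th:rate} we may replace $D_\sigma$ by $r_\sigma$.
There is a nonzero imaginary root if and only if $\wp$ is lattice, and bounded parts of $\cZ_\gamma$ are finite.
This gives (a).
By Lemma~\ref{lm:roots}, parts (i) and (iii), the nonzero roots stay away from the imaginary axis if and only if $\liminf\delta>0$.
This gives (b).

If $\delta(\omega)\geq c\,\omega^{-p}$ for large $\omega$, then $\wp$ is not lattice and $|\Re\zeta|\geq c|\zeta|^{-p}$ on $\cZ_\gamma\setminus\{0\}$.
Hence $r_\sigma(t)=O(t^{-\sigma/p})$.
Conversely, assume this bound, and let $\omega$ be large with $\delta(\omega)$ small.
Lemma~\ref{lm:roots}(iii) yields
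\[(2\omega)^{-\sigma}\e^{-Ct\delta(\omega)}\leq r_\sigma(t)\leq Ct^{-\sigma/p},\qquad t\geq1.\]
So $\delta(\omega)>0$, and the choice $t=1/\delta(\omega)$ gives $\delta(\omega)\geq c\,\omega^{-p}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:arith}]
We have $\delta(\omega)\asymp\sum_j\|\omega a_j/2\pi\|_\bT^2$.
Thus, if $q(\omega)$ is an integer nearest to $\omega a_J/2\pi$,
\begin{equation}\label{eq:deltaDelta}
\delta(2\pi q/a_J)\asymp\Delta(q),\qquad|\omega-2\pi q(\omega)/a_J|^2+\Delta(q(\omega))\leq C\delta(\omega).
\end{equation}
Dirichlet's theorem provides $1\leq q\leq t^{(J-1)/2}$ with $\Delta(q)\leq C/t$.
For large $t$, Lemma~\ref{lm:roots}(iii) then gives a nonzero root with $|\zeta|\leq Cq$ and $|\Re\zeta|\leq C/t$.
This proves the lower bound.
By~\eqref{eq:deltaDelta} and Corollary~\ref{co:criteria}(c), we have $D_\sigma(t)=O(t^{-\sigma/p})$ if and only if $\liminf_{q\to\infty} q^p\Delta(q)>0$.
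The other claims follow by taking $\Delta(q)=\|q\alpha\|_\bT^2$.
\end{proof}

\section{Nearly exponential growth}\label{sec:gap}

In this section we prove Theorem~\ref{th:gap}.
We use regeneration at a fixed size, as in~\cite{BW}, and we keep the constants independent of $\ep$ unless otherwise stated.
After a dilation of the sizes, $b\geq b_+>0$ on $[0,\infty)$.
Let $Y$ be the process of Section~\ref{sec:coupling}, let $A_r=\int_0^r(1+\ep h(Y_{r'}))\,\dd r'$, and let $r(t)$ be the inverse function of $A$.
The perturbed equation is a time change of the original one, so
\[v^{y_0}_t=\bE_{y_0}\bigl[\e^{r(t)}\delta_{Y_{r(t)}}\bigr].\]

\medskip
\noindent{\it Step \#1: Regeneration.}
Let $H$ be the hitting time of $0$ by $Y$, and let $T$ be the return time to $0$ when $y_0=0$.
From any point of $[-R,R]$, the chain reaches an index with $X_n\leq0<W_n$ in a bounded number of steps, with probability bounded below.
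Indeed it suffices that $W_i-X_i<\frac12\min_ja_j$ as long as $X_i>0$, and that the next jump then occurs above $0$.
Combined with Lemma~\ref{lm:drift}(a), this gives a geometric tail for the first such index~\cite[Chapter~15]{MT}.
The jumps being bounded, there is $k_1>0$ such that
\[\bE_{y_0}\e^{k_1H}\leq C\e^{\kappa|y_0|},\qquad\bE_0\e^{k_1T}<\infty.\]

Since $|A_r-r|\leq C\ep r$, there is a unique $\lambda=1+O(\ep)$ with $\bE_0\e^{T-\lambda A_T}=1$.
Put $\Omega_r=\e^{r-\lambda A_r}$, so that $|\log\Omega_r|\leq C\ep r$.
Define
\begin{gather*}
\varrho(\dd t)=\bE_0[\Omega_T;A_T\in\dd t],\qquad\varsigma_{y_0}(\dd t)=\bE_{y_0}[\Omega_H;A_H\in\dd t],\\
E_t=\bE_0\bigl[\Omega_{r(t)}\delta_{Y_{r(t)}};r(t)<T\bigr].
\end{gather*}
For some $k_0\in(0,1)$ and all small $\ep$, we have
\[\int\e^{2k_0t}\varrho(\dd t)\leq C,\qquad\int\e^{k_0t}\varsigma_{y_0}(\dd t)\leq C\e^{\kappa|y_0|},\qquad\|E_t\|_{TV}\leq C\e^{-k_0t}.\]
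Let $\mathcal R_\varrho=\sum_n\varrho^{*n}$. The strong Markov property gives
\begin{equation}\label{eq:regen}
\e^{-\lambda t}v_t^{y_0}=\int_{[0,t]}E_{t-s}\,(\varsigma_{y_0}*\mathcal R_\varrho)(\dd s)+O\bigl(\e^{\kappa|y_0|}\e^{-k_0t}\bigr),
\end{equation}
and the error term vanishes when $y_0=0$.
The mean $\mu_\ep$ of the probability measure $\varrho$ is bounded below.
So Lemma~\ref{lm:roots} applies to $\varrho$, uniformly in $\ep$.

\medskip
\noindent{\it Step \#2: The roots.}
Let $\delta_\ep(\omega)=\int(1-\cos\omega t)\varrho(\dd t)$. We claim that
\begin{equation}\label{eq:deltaeps}
\delta_\ep(\omega)\asymp\delta(\omega)+\min(1,\ep^2\omega^2).
\end{equation}
The time $T$ is the sum of the jumps of the excursion, and there are at most $CT$ of them.
Hence
\[|1-\e^{i\omega A_T}|\leq CT\max_j|1-\e^{i\omega a_j}|+\min(2,C\ep|\omega|T),\]
which gives the upper bound.

For the lower bound we keep only the excursions with a single jump, of size $a_j$, made at a position $w\in(0,a_j)$.
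For each $j$, their weight has a density in $w$ which is bounded below.
On them,
\[A_T=a_j+\ep h_j(w),\qquad h_j(w)=\int_{w-a_j}^wh.\]
The derivative $h(w)-h(w-a_j)$ is continuous and does not vanish.
A change of variable gives
\[\int_0^{a_j}|1-\e^{i\omega(a_j+\ep h_j(w))}|^2\,\dd w\geq c\min(1,\ep^2\omega^2),\]
so $\delta_\ep(\omega)\geq c\min(1,\ep^2\omega^2)$.
The triangle inequality on the same excursions gives $|1-\e^{i\omega a_j}|^2\leq C\delta_\ep(\omega)+C\min(1,\ep^2\omega^2)$.
This proves~\eqref{eq:deltaeps}.
These excursions also show that the singular part $\varrho_s$ of $\varrho$ has mass at most $1-c$.
After decreasing $k_0$, we may therefore assume that $\int\e^{k_0t}\varrho_s(\dd t)<1$ and $k_0\leq\eta$.

Write $\hat\varrho$ for the Laplace transform of $\varrho$, and set
\[k_*=\inf\{|\Re\zeta|:\ \hat\varrho(\zeta)=1,\ \zeta\neq0,\ \Re\zeta>-k_0\},\qquad\Phi(\ep)=\min_{q\geq1}\bigl(\Delta(q)+\ep^2q^2\bigr).\]
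By Dirichlet's theorem $\Phi(\ep)\leq C\ep^{2/J}$, which tends to $0$.
For an optimal $q$, \eqref{eq:deltaDelta} and~\eqref{eq:deltaeps} give $\delta_\ep(2\pi q/a_J)\leq C\Phi(\ep)$.
Lemma~\ref{lm:roots}(iii) then yields $k_*\leq C\Phi(\ep)$.

Conversely, let $\zeta\neq0$ be a root with $\Re\zeta>-k_0$, and let $\omega=|\Im\zeta|$.
Then $\omega\geq c$ and $\delta_\ep(\omega)\leq C|\Re\zeta|$.
If $|\Re\zeta|$ is below a small constant, then~\eqref{eq:deltaeps} and~\eqref{eq:deltaDelta} force $\ep\omega\leq1$ and $q(\omega)\geq1$.
In that case
\[\Phi(\ep)\leq C\bigl(\delta(\omega)+\ep^2\omega^2\bigr)\leq C|\Re\zeta|.\]
Otherwise this inequality holds because $\Phi$ is bounded.
Hence $k_*\asymp\Phi(\ep)$, and $0<k_*<k_0$ for small $\ep$.

\medskip
\noindent{\it Step \#3: $\mathfrak g(\ep)\geq k_*$.}
This is a version of Stone's decomposition~\cite{St}.
Fix $0<k<k_*$, and work in the convolution algebra of measures on $[0,\infty)$ with finite norm $\int\e^{kt}|\cdot|(\dd t)$.
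The measure $\delta_0-\varrho+\varrho((t,\infty))\,\dd t$ has Laplace transform $(1-\hat\varrho(s))(1+1/s)$, which does not vanish for $\Re s\geq-k$.
Since $\varrho_s$ has norm less than $1$, this measure can be written $(\delta_0-\varrho_s)*(\delta_0+\psi)$, where the first factor is invertible and $\psi\in L^1(\e^{kt}\dd t)$.
The theorem of Paley and Wiener~\cite{PW} states that $\delta_0+\psi$ is invertible when $1+\hat\psi$ does not vanish for $\Re s\geq-k$.
So our measure has an inverse $\iota$, of total mass $1/\mu_\ep$.
Comparing Laplace transforms, we get
\[\mathcal R_\varrho=\iota+\iota([0,t])\,\dd t=\frac{\dd t}{\mu_\ep}+\iota-\iota((t,\infty))\,\dd t.\]
The last two terms belong to the algebra.
Inserting this in~\eqref{eq:regen} gives~\eqref{eq:defgap}, with $\phi(y_0)=\varsigma_{y_0}([0,\infty))$ and $U^\ep=\mu_\ep^{-1}\int_0^\infty E_t\,\dd t$.
In particular no other value of $\lambda$ is possible in~\eqref{eq:defgap}.

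\medskip
\noindent{\it Step \#4: $\mathfrak g(\ep)\leq k_*$.}
For $y_0=0$, the Laplace transform of~\eqref{eq:regen} is $\hat E(s)/(1-\hat\varrho(s))$.
If~\eqref{eq:defgap} holds with some $k$, this function has no nonzero pole in $\Re s>-\min(k,k_0)$.
It is thus enough to check that the measure $\hat E(\zeta)$ is nonzero for $\Re\zeta>-k_0$.

We evaluate it on $[0,l]$ with $l\to0$.
The motion before the first jump contributes $(1+\ep h(0))\,l+o(l)$.
Any later visit to $[0,l]$ before time $T$ starts with a jump into $[0,l]$, and it lasts at most $l$.
Almost surely no jump lands exactly at $0$, and there are at most $CT$ jumps.
By dominated convergence the later visits contribute $o(l)$.
Hence $\hat E(\zeta)\neq0$.
We conclude that $\mathfrak g(\ep)=k_*\asymp\Phi(\ep)$.\qed

\section{Complementary results}\label{sec:complementary}

In~\eqref{eq:GF} the decision to divide depends only on the current size.
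Many models of size control also use the size at birth, or the age.
A general rule of this kind is given by a kernel $Q(y,\dd w)$, carried by $(y,\infty)$, which is the law of the logarithmic size at division of a cell born with logarithmic size $y$.
Take $W_n$ with law $Q(X_n,\cdot)$.
Formula~\eqref{eq:path} then defines the rescaled mass distribution $u_t$ of a population issued from newborn cells with distribution $u_0$.

\begin{theorem}\label{th:rules}
Assume {\bf(H$\wp$)} and that $Q$ satisfies properties (a) and (b) of Lemma~\ref{lm:drift}.
Then Theorems~\ref{th:expansion} and~\ref{th:rate} and Corollaries~\ref{co:criteria} and~\ref{co:arith} remain true, except for the relation $T_tU_\zeta=\e^{\zeta t}U_\zeta$.
The objects $\cZ$, $K$ and $r_\sigma$ are unchanged.
\end{theorem}

\begin{proof}
In Sections~\ref{sec:coupling} and~\ref{sec:proofs}, the law of $W_n$ given $X_n$ enters only through Lemma~\ref{lm:drift}.
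Explosion is excluded by the bound on $\bP(n(t)>n)$ in the proof of Lemma~\ref{lm:eigen}.
The semigroup property of $T_t$ is used only for the excluded relation.
\end{proof}

\noindent{\bf Example.}
In the adder model, a cell divides after adding an independent amount $I>0$ to its size, so that $\e^{W_n}=\e^{X_n}+I$.
Suppose that $\bE(I^{\kappa_0}+I^{-\kappa_0})<\infty$ for some $\kappa_0>0$, and that $I$ has a density which is locally bounded below by positive constants on some half-line.
For small $\kappa$, given $X_n=y$,
\[\bE\e^{\kappa X_{n+1}}\leq m(\kappa)\bigl(\e^{\kappa y}+\bE I^\kappa\bigr),\qquad\bE\e^{-\kappa X_{n+1}}\leq m(-\kappa)\,\bE I^{-\kappa}.\]
This gives (a), and the lower bound on the density gives (b).
So whenever the relaxation is subexponential, its order is the same for the adder as for every size-dependent rate satisfying (H$B$).

\section{Conclusion and perspectives}

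For exponential growth, the fragmentation rate determines the stable distribution and an exponentially short transient.
The rest of the large time behavior is determined by the kernel and the initial datum.
The obstruction to uniform convergence found in~\cite{BG17} comes from large sizes and is removed by moments.
The one studied here comes from high frequencies, and Theorem~\ref{th:rate} gives the exact exchange between regularity and speed.

Some questions remain open.
We have not tried to find the best value of $\gamma$, nor the asymptotic constant in Theorem~\ref{th:gap}.
The coupling does not seem to require a rate which is constant in time, so it may be useful for nonlinear models without a spectral gap.
Finally, by Corollary~\ref{co:arith}, finding the relaxation exponent for $\wp=\delta_{1/3}+\delta_{2/3}$ is equivalent to finding the irrationality exponent of $\log3/\log2$.

\end{document}
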